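\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Rey}{\mathit{Re}}
\newcommand{\Gr}{\mathit{Gr}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\av}[1]{\left<#1\right>}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pf}{\par\noindent\textbf{Proof:} }
\newcommand{\epf}{\hfill$\blacksquare$\par\medskip}

\begin{document}
\begin{center}
\textbf{\Large Reynolds number estimates for the LANS-$\alpha$ equations:\\
attractor dimensions below $\Rey^{9/4}$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Gibbon and Holm estimated the fractal dimension of the global attractor $\cA$ of the periodic $3D$ LANS-$\alpha$ equations by $\Rey^{9/4}$, and suggested that the sharp exponent might be $15/8$. It is shown that, for every band of forced wave-numbers and almost every shape of the force in that band,
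\[
d_F(\cA)\le C\,\Rey^{3/2},\qquad \ell\lambda_k^{-1}\asymp \Rey^{1/2}
\]
at all large Grashof numbers $\Gr$. Here $\Rey$ and the inverse Kolmogorov length $\lambda_k^{-1}$ are formed from the largest long-time averages on $\cA$. The proof constructs a steady solution within a bounded distance of a shear flow of amplitude $\Gr$. For an arbitrary shape, and an arbitrary compact invariant set $X$ with its own Reynolds number, it is shown that $d_F(X)\le C\,\Rey^{81/80}\Gr^{39/80}$. Under the relation $\Gr\le C\Rey^2$ used by Gibbon and Holm, this replaces $9/4$ by $159/80$. In these two settings the exponent $\frac{11}{4}-\frac{7}{4n}$ in their hierarchy of inverse squared length scales is lowered to $\frac43-\frac5{6n}$ and $2-\frac1n$ respectively.
\end{abstract}

\section{\large Introduction}

\subsection{Background}

The number of degrees of freedom of a turbulent flow is usually quoted as a power of the Reynolds number. Rigorous estimates come more naturally in terms of the force. Passing from one to the other requires a lower bound on how strongly the fluid responds to that force. Doering and Foias \cite{DF} found such a bound for the Navier--Stokes equations. Gibbon and Holm \cite{GH,GH2} took up the same question for the LANS-$\alpha$ equations
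\begin{equation}\label{lans}
v_t-u\times\curl v+\nabla \tilde p=\nu\Delta v+f(x),\qquad v=u-\alpha^2\Delta u,\qquad \operatorname{div}u=0,
\end{equation}
for mean-zero fields on the periodic box $[0,L]^3$. Put
\[
H_n=\|\nabla^nu\|_2^2,\qquad E_n=H_n+\alpha^2H_{n+1}.
\]
Foias, Holm and Titi \cite{FHT} proved that (\ref{lans}) is globally well posed in $H^1$ and has a compact global attractor $\cA$. They bounded its dimension by the $3/4$ power of the time average of $E_1$.

We take $f$ to be a positive multiple of a fixed smooth, divergence-free, mean-zero shape $\Phi$ with length scale $\ell$. Then $\cA$ is bounded in every Sobolev space. For a compact invariant set $X\subset\cA$ define
\begin{equation}\label{avg}
\av{g}=\lim_{t\to\infty}\ \sup_{u(0)\in X}\ \frac1t\int_0^tg(u(s))\,ds .
\end{equation}
For continuous $g$ this is the largest long-time average along a solution in $X$. The supremum is the one required by the trace formula, and it is implicit in the estimate of $d_F(\cA)$ in \cite{GH}. As in that paper, let
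\[
\Gr=\frac{\ell^3\|f\|_2}{\nu^2L^{3/2}},\qquad
\Rey=\frac{\ell\av{H_0}^{1/2}}{\nu L^{3/2}},\qquad
\lambda_k^{-4}=\frac{\av{H_1}}{\nu^2L^3},\qquad V_\ell=\Big(\frac L\ell\Big)^3 .
\]
We write $\Rey_\alpha$ for the Reynolds number formed with $E_0$ in place of $H_0$. Constants $c$ are absolute. Constants $C$ may depend on $\Phi$, $L/\ell$, $\alpha/\ell$ and the order of a derivative, but not on $\Gr$ or $X$.

\subsection{Old and new Reynolds number estimates}

In this notation the bound of \cite{FHT} gives $d_F(\cA)\le C(\Rey\,\Gr)^{3/4}$. Gibbon and Holm combined it with the Doering--Foias relation
\begin{equation}\label{DF}
\Gr\le C\,\Rey^2\qquad(\Gr\to\infty)
\end{equation}
to reach $\Rey^{9/4}$, and remarked in a footnote that the sharp power might be $\Rey^{15/8}$. We know of no later improvement. Our main result goes below both values.

\begin{theorem}\label{main}
Let $0<K_-\le K_+$ be such that the band $K_-\le|p|\le K_+$ contains wave-vectors of the box. For Lebesgue-almost every shape $\Phi$ with spectrum in this band, and for all sufficiently large $\Gr$, the following hold with $X=\cA$:
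\begin{equation}\label{maineq}
C^{-1}\Gr\le\Rey\le C\,\Gr,\qquad d_F(\cA)\le C\,\Rey^{3/2},\qquad
C^{-1}\Rey^{1/2}\le\ell\lambda_k^{-1}\le C\,\Rey^{1/2}.
\end{equation}
The other bounds in the last column of Table 1 hold as well.
\end{theorem}

The new ingredient is the lower bound on $\Rey$. It comes from a steady solution constructed in \S\ref{steady}, which need not be stable. A turbulent part of $\cA$ may have a much smaller Reynolds number, so we also prove estimates for every $X$ and every shape. Theorem \ref{dim} gives
\[
d_F(X)\le C\,(\Rey\,\Gr)^{3/4}\,(\Rey/\Gr)^{21/80},\qquad d_F(X)\le C\,(1+\Rey_\alpha)^{7/4},
\]
and Theorem \ref{scales} treats the wave-numbers $\kappa_{n,0}$ of \cite{GH}. None of our theorems assumes (\ref{DF}). This matters because the derivation of (\ref{DF}) in \cite{GH} has a gap, described in \S\ref{energy}. We do not prove that the dimension exponents are optimal.

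\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{||c|c|c|c||}\hline\hline
Quantity & \cite{GH}, using (\ref{DF}) & Every $\Phi$ and $X$, using (\ref{DF}) & Almost every $\Phi$, $X=\cA$\\\hline\hline
$d_F$ & $9/4$ & $159/80$ & $3/2$\\\hline
$\av{\kappa_{n,0}^2}$ & $\frac{11}4-\frac7{4n}$ & $2-\frac1n$ & $\frac43-\frac5{6n}$\\\hline
$\av{\|\nabla u\|_\infty}$ & $35/16$ & $2$ & $4/3$\\\hline
$\lambda_k^{-1}$ & $5/8$ & $5/8$ & $1/2$ (two-sided)\\\hline
$\av{\|u\|_\infty^2}$ & $11/4$ & $11/4$ & $2$ (two-sided)\\\hline\hline
\end{tabular}
\end{center}
\noindent Table 1: {\small Exponents of $\Rey$. The second row carries a factor $(\ln\Rey)^{1/n}$ in \cite{GH} and $(\ln\Rey)^{1/(2n)}$ here. The last column refers to the band-limited shapes of Theorem \ref{main}.}
\medskip

Section \ref{dimsec} follows the approach of Ruelle and Lieb \cite{Ruelle,Lieb} to the Navier--Stokes equations. The linear analysis behind \S\ref{steady} uses a three-term recurrence, as Meshalkin and Sinai did \cite{MS}. Limiting absorption and resolvent estimates for the Kolmogorov flow can be found in \cite{WZZ,LWZ}. For related Navier--Stokes work, see \cite{HJ} on steady states at large Grashof number and \cite{MRZ} on forced states near plane Couette flow.

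\section{\large Consequences of the energy balance}\label{energy}

In \S\S\ref{energy}--\ref{high} we use units with $\nu=\ell=1$. The average (\ref{avg}) is subadditive and obeys H\"older's inequality. It is unchanged by adding the time derivative of a bounded quantity.

Multiply the energy identity $\frac12\dot E_0+E_1=\int f\cdot u\,dV$ by $E_0^s$, where $0\le s\le\frac12$, and average. This gives
\begin{equation}\label{weighted}
\av{E_0^sE_1}\le\|f\|_2\av{H_0}^{1/2}\av{E_0}^s=V_\ell^{1+s}\,\Gr\,\Rey\,\Rey_\alpha^{2s}.
\end{equation}
The case $s=0$, together with Poincar\'e's inequality and $H_1^2\le H_0H_2$, yields
\begin{equation}\label{basic}
\Rey\le C\,\Gr,\qquad \Rey_\alpha^2\le\Rey^2+\alpha\,\Rey^{3/2}\Gr^{1/2}.
\end{equation}

For divergence-free $u,\varphi$ and any $v$,
\begin{equation}\label{tri}
\int(u\times\curl v)\cdot\varphi\,dV=\int v\cdot(u\cdot\nabla\varphi-\varphi\cdot\nabla u)\,dV .
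\end{equation}
If $v=u-\alpha^2\Delta u$, the right side equals
\[
\int u_iu_j\partial_j\varphi_i\,dV+\alpha^2\int\partial_lu_i\,\big(\partial_lu_j\,\partial_j\varphi_i+u_j\,\partial_j\partial_l\varphi_i-\partial_l\varphi_j\,\partial_ju_i\big)\,dV,
\]
and therefore
\begin{equation}\label{stress}
\Big|\int(u\times\curl v)\cdot\varphi\,dV\Big|\le c\,\big(\|\nabla\varphi\|_\infty+\alpha\|\nabla^2\varphi\|_\infty\big)E_0 .
\end{equation}
Testing (\ref{lans}) against $\Phi$, averaging, and then using (\ref{basic}), we find
\begin{equation}\label{GrRe}
\Gr\le C(\Rey+\Rey_\alpha^2),\qquad \Gr\le C(\Rey+\Rey^3).
\end{equation}
The first of these is the Doering--Foias argument; compare the dissipation bounds in \cite{LRS}.

\medskip\noindent\textbf{Remark:} Appendix A.1 of the arXiv version of \cite{GH} obtains (\ref{DF}) by bounding the nonlinear term with $H_0$ in place of $E_0$. No such bound holds. On $[0,2\pi]^3$ take $u=(\sin x_2\cos Nx_3,\cos Nx_3,0)$ and $\varphi=(\cos x_2,0,0)$. The left side of (\ref{stress}) is $2\pi^3(1+\alpha^2+\alpha^2N^2)$, while $H_0$ is independent of $N$. If (\ref{GrRe}) is used instead of (\ref{DF}), the entries $9/4$ and $159/80$ in Table 1 become $3$ and $99/40$. The last column is unaffected.

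\section{\large A dimension bound for every invariant set}\label{dimsec}

\begin{theorem}\label{dim}
For every shape and every compact invariant set $X$,
\begin{equation}\label{dim1}
d_F(X)\le c\,V_\ell^{23/20}\Big(\frac\ell\alpha\Big)^{9/8}\Rey^{81/80}\,\Gr^{33/80}\Big(\Rey+\frac{\alpha^2}{\ell^2}\Gr\Big)^{3/40}\le C\,\Rey^{81/80}\Gr^{39/80}
\end{equation}
and
\begin{equation}\label{dim2}
d_F(X)\le C\,\Rey_\alpha(\Rey\,\Gr)^{1/4}\le C(1+\Rey_\alpha)^{7/4}.
\end{equation}
\end{theorem}
For comparison, the geometric prefactor in \cite{GH} is $V_\ell^{3/2}(\ell/\alpha)^{3/2}$. The proof rests on a trace estimate whose constant is independent of $\alpha$.

\begin{lemma}\label{trace}
If $\frac52\le r\le3$ and $q=2r/(2r-3)$, then $d_F(X)\le c\,\big(L^2\av{\|\nabla u\|_r^q}\big)^{3/(2q)}$.
\end{lemma}
\pf As in \cite{FHT}, we use the inner product associated with $E_0$. We need the trace theorem in the following form \cite{CF,CI}. Suppose that the averaged $N$-dimensional traces of the linearized equation are bounded above, uniformly on $X$, by a concave function of $N$ that is negative for $N>N_*$. Then $d_F(X)\le N_*$.

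Let $w_1,\dots,w_N$ be orthonormal, and put
\[
T=\sum_jE_1(w_j),\qquad\rho=\sum_j\big(|w_j|^2+\alpha^2|\nabla w_j|^2\big),\qquad\sigma=\alpha^2\sum_j|w_j|^2 .
\]
By (\ref{tri}), the quadratic form of the linearized operator at $w$ is
\[
-E_1(w)+\int(w-\alpha^2\Delta w)\cdot(u\cdot\nabla w-w\cdot\nabla u)\,dV .
\]
Integrate by parts in the transport term only. The trace is then at most
\begin{equation}\label{tr1}
-T+c\int|\nabla u|\,\rho\,dV+c\int|\nabla u|\,\sigma^{1/2}\Big(\alpha^2\sum_j|\Delta w_j|^2\Big)^{1/2}dV .
\end{equation}
We have $\int\rho\,dV=N$, and the Lieb--Thirring inequality \cite[Lemma 4]{FHT} gives $\int\rho^{5/3}dV\le cT$. In particular $N^{5/3}\le cL^2T$.

For $\sigma$ we use Rumin's method \cite{Rumin}. Let $P_K$ project onto $|p|\le K$. Bessel's inequality gives
\[
\alpha^2\sum_j|P_Kw_j(x)|^2\le3L^{-3}\sum_{0<|p|\le K}|p|^{-2}\le cK .
\]
Hence $\alpha^2\sum_j|(1-P_K)w_j|^2\ge(\sqrt\sigma-\sqrt{cK})_+^2$. Integrating against $2K\,dK\,dV$ and against $4K^3dK\,dV$ gives
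\[
\int\sigma^3dV\le cN,\qquad\int\sigma^5dV\le cT .
\]
By interpolation, both $\|\rho\|_{r/(r-1)}$ and $T^{1/2}\|\sigma\|_{r/(r-2)}^{1/2}$ are at most $cN^{1-5/(2r)}T^{3/(2r)}$. The inequalities of H\"older and Young now bound (\ref{tr1}) by
\[
-c^{-1}L^{-2}N^{5/3}+c\,\|\nabla u\|_r^q\,N^{(2r-5)/(2r-3)} .
\]
The average of this is concave in $N$, and the two powers of $N$ differ by $2q/3$.\epf

\noindent\textbf{Proof of Theorem \ref{dim}:} Sobolev's inequality and $H_1^2\le H_0H_2$ give
\[
\|\nabla u\|_{5/2}^{5/2}\le cH_1^{7/8}H_2^{3/8}\le cH_0^{5/16}H_1^{1/4}H_2^{11/16}\le c\,\alpha^{-15/8}H_0^{5/16}\big(E_0^{4/11}E_1\big)^{11/16}.
\]
By (\ref{weighted}) with $s=4/11$,
\[
\av{\|\nabla u\|_{5/2}^{5/2}}\le c\,\alpha^{-15/8}V_\ell^{5/4}\Rey^{21/16}\Gr^{11/16}\Rey_\alpha^{1/2}.
\]
Lemma \ref{trace} with $r=5/2$, followed by (\ref{basic}), proves (\ref{dim1}). For $r=18/7$ we have $q=12/5$ and
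\[
\|\nabla u\|_r^q\le cH_1^{4/5}H_2^{2/5}\le CE_0^{3/5}\big(E_0^{1/2}E_1\big)^{2/5}.
\]
Lemma \ref{trace}, (\ref{weighted}) with $s=1/2$, and (\ref{GrRe}) prove (\ref{dim2}).\epf

\section{\large Higher derivatives and length scales}\label{high}

The quantities introduced in \cite{GH} are
\[
\tau=(\Gr\ln\Gr)^{-1/2},\qquad J_n=E_n(u)+\tau^2E_n(f),\qquad\kappa_{n,0}=(J_n/J_0)^{1/(2n)}.
\]
\begin{theorem}\label{scales}
For every shape, every $X$, every $n\ge1$ and all large $\Gr$,
\[
\av{\|\nabla u\|_\infty}\le C(\Rey\,\Gr)^{2/3},\qquad
\av{\kappa_{n,0}^2}\le C(\Rey\,\Gr)^{\frac{2(n-1)}{3n}}(\Gr\ln\Gr)^{\frac1{2n}} .
\]
\end{theorem}
\pf We first derive a ladder inequality of the Navier--Stokes type \cite{DG}. Up to a gradient, $-u\times\curl v$ equals
\[
u\cdot\nabla u-\alpha^2\big(u\cdot\nabla\Delta u+\Delta u_j\nabla u_j\big).
\]
Apply $\nabla^n$ and pair with $\nabla^nu$. After an integration by parts, incompressibility removes the terms in which $u$ is undifferentiated. Integrate by parts once in any remaining term that contains $\nabla^{n+2}u$. Every term is then of the form
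\[
\int\nabla^{m_1}\xi\;\nabla^{m_2}\xi\;\nabla^{m_3}\xi\,dV,\qquad\xi=\nabla u,\quad m_i\le m,\quad m_1+m_2+m_3=2m .
\]
Here $m=n$ for the terms carrying $\alpha^2$, and $m=n-1$ for the others. Each such integral is at most $C\|\xi\|_\infty\|\nabla^m\xi\|_2^2$. This is immediate for $m=0$, and otherwise follows from the Gagliardo--Nirenberg inequality $\|\nabla^j\xi\|_{2m/j}\le C\|\xi\|_\infty^{1-j/m}\|\nabla^m\xi\|_2^{j/m}$. Also $\|\nabla^nf\|_2H_n^{1/2}\le\tau^{-1}J_n$ and $\tau^2E_{n+1}(f)\le CJ_n$. Thus
\[
\tfrac12\dot J_n\le-J_{n+1}+C\big(\|\nabla u\|_\infty+\tau^{-1}\big)J_n,
\]
and the term $\|\nabla u\|_\infty$ is absent when $n=0$. Put $W=\av{\|\nabla u\|_\infty}$. Dividing by $J_n$ and averaging,
\begin{equation}\label{ratios}
\av{J_1/J_0}\le C\tau^{-1},\qquad\av{J_{n+1}/J_n}\le C(W+\tau^{-1}).
\end{equation}
For large $\Gr$ we have $\Rey\ge1$ by (\ref{GrRe}), so $\av{J_1}\le C\,\Rey\,\Gr$ by (\ref{weighted}). Agmon's inequality gives $\|\nabla u\|_\infty\le CJ_1^{1/2}(J_2/J_1)^{1/4}$, and hence
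\[
W^4\le C(\Rey\,\Gr)^2(W+\tau^{-1}).
\]
Since $\tau^{-1}\le C\,\Gr^{2/3}$, the first claim follows. The second follows from (\ref{ratios}) and H\"older's inequality, because $\kappa_{n,0}^2=\prod_{j=0}^{n-1}(J_{j+1}/J_j)^{1/n}$.\epf

\section{\large A $\Rey^{3/2}$ bound for the global attractor}\label{steady}

\begin{theorem}\label{exist}
For each wave-vector $k\ne0$ there is a Lebesgue-null set $\mathcal N_k\subset\{a\in\mathbb C^3:a\cdot k=0\}$, depending only on $k,\alpha,L$, with the following property. Let
\[
\Phi=U+\Psi,\qquad U=\Re\big(a\,e^{ik\cdot x}\big),\qquad a\notin\mathcal N_k,
\]
where $\Psi$ is any smooth divergence-free field with no Fourier modes on the line $\mathbb Rk$. Then for all large $\Gr$, (\ref{lans}) has a steady solution $u$ with $\|u-u_s\|_\infty\le C\nu/\ell$. Here $u_s$ is the steady shear flow driven by the $U$-part of the force alone.
\end{theorem}
No smallness of $\Psi$ is assumed. We first show how this gives the main result.

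\medskip\noindent\textbf{Proof of Theorem \ref{main}:} We claim that the band contains a $k$ whose line meets it only in $\pm k$. Scale the wave-vectors to $\mathbb Z^3$. If some vector of the band fails this test, then $K_+-K_-\ge1$ and $K_+\ge2$. In that case take $k=(n,1,0)$, with $n\ge0$ maximal subject to $|k|\le K_+$. This vector is primitive and $|k|>K_+-1\ge\max(K_-,K_+/2)$, which proves the claim.

Theorem \ref{exist} therefore applies to almost every $\Phi$. The steady solution lies in $\cA$, and the amplitude of $u_s$ is proportional to $\Gr$. Hence $\Rey\ge C^{-1}\Gr$, and the reverse inequality is (\ref{basic}). Now insert $\Gr\le C\Rey$ in Theorems \ref{dim} and \ref{scales}. Finally, $H_1$ and $\|u\|_\infty^2$ both lie between $C^{-1}H_0$ and $CE_1$, so their averages are comparable to $\Rey^2$ by (\ref{weighted}).\epf

\subsection{The equations near the shear}

From now on we use units with $\nu=|k|=1$. Put $y=k\cdot x$, write a prime for $\partial_y$, and let
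\[
D=-\Delta,\qquad M=\frac{1+\alpha^2D}{1+\alpha^2},\qquad f=(1+\alpha^2)\,G\,\Phi .
\]
Then $G$ is proportional to $\Gr$ and $u_s=GU$. Let $\PP$ project onto mean-zero divergence-free fields. With $u=GU+w$ and $z=Mw$, the steady equation becomes
\begin{equation}\label{pert}
\cL z:=Dz-G\,\PP(U\times\curl z)=\PP\big[G\Psi+G\,w\times\curl U+w\times\curl z\big].
\end{equation}

The wave-vectors off the line $\mathbb Rk$ fall into \emph{chains}
\[
\cC=\{p_n=he_1+(n+\eta)k:\ n\in\mathbb Z\},\qquad e_1\perp k,\quad|e_1|=1,\quad h>0,
\]
and the linear terms in (\ref{pert}) preserve each chain. The vectors $he_1$ are the nonzero points of a plane lattice, with a fixed finite number of chains over each point. Therefore
\begin{equation}\label{lattice}
h\ge C^{-1},\qquad\sum_\cC h^{-3}<\infty,\qquad\sum_n|p_n|^{-2}\le Ch^{-1},\qquad|p_{n\pm1}|\le C|p_n| .
\end{equation}
For a function $\phi$ with spectrum in one chain, $|\phi|_r$ denotes the $\ell^r$ norm of its Fourier coefficients $\phi_n$. Constants are uniform over chains unless a chain has been fixed.

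We include in $\mathcal N_k$ those $a$ whose real and imaginary parts are linearly dependent. For any other $a$, the number $A=|a\cdot e_1|$ is bounded below over all directions $e_1$. In the right-handed frame $(e_1,k,e_3)$, define real numbers $\beta,\gamma$ by $a_3/a_1=\gamma-i\beta$. They are bounded uniformly over chains. After a shift of $y$, which changes only the phases of Fourier coefficients,
\begin{equation}\label{Uform}
U=A(\sin y,\,0,\,\gamma\sin y-\beta\cos y),\qquad U'=A(\cos y,\,0,\,\chi),\qquad\chi=\gamma\cos y+\beta\sin y .
\end{equation}
Take $G\ge1$ so large that $\lambda:=GAh\ge1$ on every chain, and define
\[
B=D+i\lambda\sin y,\qquad R=B^{-1},\qquad[\phi]=|\phi|_\infty+\lambda^{-1/2}|\nabla\phi|_2 .
\]
The following scalar estimates are proved in Appendix \ref{appA}.

\begin{lemma}\label{scalar}
We have $|\phi|_2\le C\lambda^{1/6}[\phi]$. Both $R$ and its adjoint satisfy
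\begin{align}
[Rg]&\le C\min\big\{\lambda^{-1}|g|_1,\ \lambda^{-1/2}|D^{-1/2}g|_2,\ \lambda^{-5/6}|g|_2\big\},\label{R1}\\
|\nabla(\sin y\,Rg)|_2&\le C\big(\lambda^{-1}|\nabla g|_2+|Rg|_2\big).\label{R2}
\end{align}
The matrix entries of $\lambda R$ and $\lambda RDR$ are uniformly bounded. On a fixed chain, as $\lambda\to\infty$,
\begin{equation}\label{R3}
\lambda R_{nm}\to\Gamma_{n-m},\qquad\lambda(RDR)_{nm}\to0,\qquad
\Gamma_j=\begin{cases}1,&j\le0,\\(-1)^j,&j\ge0.\end{cases}
\end{equation}
\end{lemma}

\subsection{Linear estimates}

For divergence-free $z$ on a chain, define
\begin{equation}\label{norm}
\|z\|_\cC=h^{1/2}|z|_\infty+G^{-1/2}|\curl z|_2+G^{-1/3}|U'\times\curl z|_2 .
\end{equation}
The last term records that the largest part of $\curl z$ is parallel to $U'$. This alignment is what makes the nonlinearity small. Below, subscripts $1,2,3$ on a vector denote its components in the frame $(e_1,k,e_3)$.

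\begin{lemma}\label{vector}
On each chain, the solution of $\cL z=\PP g$ satisfies
\begin{align}
\|z\|_\cC&\le CG^{-1}h^{-5/6}\|g\|_*,\qquad\|g\|_*:=|\nabla g_1|_1+h|g_2|_1+|\nabla g_3|_1,\label{V1}\\
\|z\|_\cC&\le C\big(G^{-1/2}|U'\cdot g|_2+G^{-2/3}|g|_2\big).\label{V2}
\end{align}
\end{lemma}
\pf Put $\theta=z_3$ and $\omega=z_1'-ihz_2$, so that $\curl z=(\theta',-ih\theta,-\omega)$. Up to a gradient, $-U\times\curl z$ equals $U\cdot\nabla z+(U'\cdot z)k$. The equation is thus equivalent to the triangular system
\[
B\theta=g_3,\qquad B\omega=g_1'-ihg_2+i\lambda\chi\theta .
\]
The first equation implies $i\lambda\cos y\,\theta=g_3'-B\theta'$ and $i\lambda\sin y\,\theta=g_3-D\theta$. With $\zeta=\omega+\gamma\theta'$ we obtain
\begin{equation}\label{zeta}
\theta=Rg_3,\qquad\zeta=R\big\{(g_1+\gamma g_3)'-ihg_2+\beta g_3-\beta D\theta\big\}.
\end{equation}
The $n$th Fourier coefficient of $z$ is at most $C(|\theta_n|+|\zeta_n|/|p_n|)$ in size. Also $[RD\theta]\le C[\theta]$ by (\ref{R1}).

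The first bound in (\ref{R1}) now gives $h[\theta]+[\zeta]\le C\lambda^{-1}\|g\|_*$. So the first two terms of (\ref{norm}) are at most $CG^{-1}h^{-3/2}\|g\|_*$. The second component of $U'\times\curl z$ is $A(\cos y\,\zeta+\beta\sin y\,\theta')$, and the other two are $O(h|\theta|)$. By (\ref{R2}),
\[
|U'\times\curl z|_2\le C\big(|\zeta|_2+h|\theta|_2+\lambda^{-1}|\nabla g_3|_2\big)\le C\lambda^{-5/6}\|g\|_* .
\]
This proves (\ref{V1}).

The other two bounds in (\ref{R1}) give $[\theta]\le C\lambda^{-5/6}|g|_2$ and $[\zeta]\le C\lambda^{-1/2}|g|_2$. Hence
\[
|\curl z|_2\le C(|\nabla\theta|_2+|\zeta|_2)\le C\lambda^{-1/3}|g|_2,
\]
so the last two terms of (\ref{norm}) are at most $CG^{-2/3}|g|_2$. For the first term we need a better bound on $\zeta_n$. By (\ref{Uform}),
\[
A(g_1+\gamma g_3)=\cos y\;U'\cdot g+\sin y\;U\cdot g .
\]
The first summand contributes at most $C\lambda^{-1/2}|U'\cdot g|_2$ to $|\zeta_n|$. Let $\delta_n$ be the $n$th Fourier mode. By duality and (\ref{R2}), the second summand contributes at most
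\[
C|g|_2\,\big|\sin y\,(R^*\delta_n)'\big|_2\le C|g|_2\big(\lambda^{-1}|p_n|+\lambda^{-5/6}\big).
\]
The remaining terms of (\ref{zeta}) contribute at most $Ch\lambda^{-5/6}|g|_2$. Dividing by $|p_n|\ge h$ gives
\[
|z|_\infty\le C\big(\lambda^{-1/2}|U'\cdot g|_2+\lambda^{-5/6}|g|_2\big),
\]
and (\ref{V2}) follows.\epf

The other linear term in (\ref{pert}) defines the operator
\[
Kz=G\,\cL^{-1}\PP(w\times\curl U),\qquad w=M^{-1}z .
\]
On a chain we can write $w=(\psi',-ih\psi,w_3)$, and then
\begin{equation}\label{source}
w\times\curl U=A\big(ih\cos y\,\psi,\ \cos y\,\psi'+\chi w_3,\ ih\chi\psi\big).
\end{equation}
Since $|\nabla\psi|_1\le|w|_1$, we have $\|w\times\curl U\|_*\le Ch|w|_1$. By (\ref{V1}) and (\ref{lattice}),
\begin{equation}\label{Kbound}
\|Kz\|_\cC\le Ch^{1/6}|w|_1\le Ch^{-5/6}|z|_\infty\le Ch^{-4/3}\|z\|_\cC .
\end{equation}

To describe $K$ in the limit $G\to\infty$, let $S$ be the operator with matrix $i\Gamma_{n-m}$, and put
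\[
Q(\beta,\gamma)=\big\{\beta S+\gamma(S\partial_y-\partial_yS)-S\chi M^{-1}S\big\}\chi .
\]
Call $(\beta,\gamma)$ \emph{resonant} for the chain if there is a $\psi\neq0$ with
\begin{equation}\label{res}
(I-DM)\psi=Q(\beta,\gamma)\psi,\qquad|\nabla\psi|_1<\infty .
\end{equation}

\begin{lemma}\label{null}
For each chain, the resonant pairs form a null set in $\mathbb R^2$.
\end{lemma}
This is proved in Appendix \ref{appB}. We add to $\mathcal N_k$ every $a$ that is resonant for some chain. There are countably many chains and each map $a\mapsto a_3/a_1$ is a submersion, so $\mathcal N_k$ is a null set.

\begin{lemma}\label{inverse}
If $a\notin\mathcal N_k$, then $(I-K)^{-1}$ is bounded in the norm (\ref{norm}), uniformly over all chains and all large $G$.
\end{lemma}
\pf By (\ref{Kbound}) the norm of $K$ is at most $\frac12$ on all but finitely many chains, so we may fix one chain. The map $z\mapsto w$ is compact from $\ell^\infty$ to $\ell^1$, and hence $K$ is compact on $\ell^\infty$. In view of (\ref{Kbound}) and $(I-K)^{-1}=I+K(I-K)^{-1}$, it suffices to show that $|z|_\infty\le C|(I-K)z|_\infty$ for large $G$.

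Suppose instead that $G_j\to\infty$, $|z^j|_\infty=1$ and $|(I-K)z^j|_\infty\to0$. Along a subsequence, $z^j$ converges coefficientwise to some $z$. Then $w^j\to w=M^{-1}z$ in $\ell^1$, and $w\ne0$ by (\ref{Kbound}). Insert $G$ times (\ref{source}) in (\ref{zeta}) and pass to the limit, using (\ref{R3}) and dominated convergence. The result is
\[
\theta=S\chi\psi,\qquad\omega+\gamma\theta'=S\big\{-\sin y\,\psi-\chi w_3+\gamma(\chi\psi)'+\beta\chi\psi\big\}.
\]
Here $w_3=M^{-1}\theta$ and $\omega=-DM\psi$. Also $S\sin y=I$, because $\Gamma_{j-1}-\Gamma_{j+1}$ is $2$ for $j=0$ and vanishes otherwise. So $\psi$ satisfies (\ref{res}). Hence $\psi=0$, then $\theta=0$, and so $w=0$. This is a contradiction.\epf

\subsection{The nonlinear problem}

\noindent\textbf{Proof of Theorem \ref{exist}:} Treat the nonzero wave-vectors on $\mathbb Rk$ as one further chain, with the norm (\ref{norm}) and $h=1$. Let $Z$ be the Banach space of real, mean-zero, divergence-free fields with
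\[
\|z\|_Z^2=\sum_\cC\|z\|_\cC^2<\infty .
\]
Write $z=\bar z+z^\circ$ for the parts on and off the line. By (\ref{lattice}) and the Cauchy--Schwarz inequality, $w=M^{-1}z$ satisfies
\begin{equation}\label{wbound}
\|w\|_\infty+\|w\|_{H^1}\le C\|z\|_Z .
\end{equation}
For $z,\tilde z\in Z$ let $g=w\times\curl\tilde z$. Then $U'\cdot g=-w\cdot(U'\times\curl\tilde z)$, so
\begin{equation}\label{gbound}
\|g\|_2\le CG^{1/2}\|z\|_Z\|\tilde z\|_Z,\qquad\|U'\cdot g\|_2\le CG^{1/3}\|z\|_Z\|\tilde z\|_Z .
\end{equation}
Define $\mathcal B(z,\tilde z)=\cL^{-1}\PP g^\circ$. Squaring (\ref{V2}) and summing over chains gives
\begin{equation}\label{small}
\|\mathcal B(z,\tilde z)\|_Z\le CG^{-1/6}\|z\|_Z\|\tilde z\|_Z .
\end{equation}

Next consider the part of (\ref{pert}) on the line. The fields $U\times\curl\bar z$, $\bar w\times\curl U$ and $\bar w\times\curl\bar z$ depend only on $y$ and are parallel to $k$, so $\PP$ annihilates them. What remains is
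\[
\bar z=\mathcal M(z^\circ):=D^{-1}\PP\,\overline{w^\circ\times\curl z^\circ}.
\]
Apply (\ref{stress}) to $w^\circ$, with $\varphi$ a single Fourier mode. With (\ref{wbound}) this gives $|\bar z|_\infty\le C\|z^\circ\|_Z^2$. By (\ref{gbound}), $\|D\bar z\|_2\le CG^{1/2}\|z^\circ\|_Z^2$. Splitting the one-dimensional Fourier sum at $|p|=G^{1/5}$, we find
\[
\|\curl\bar z\|_2\le CG^{3/10}\|z^\circ\|_Z^2 .
\]
Since $3/10<1/3$, we have $\|\mathcal M(z^\circ)\|_Z\le C\|z^\circ\|_Z^2$. By polarization, the quadratic map $\mathcal M$ is Lipschitz on bounded sets, uniformly in $G$.

Equation (\ref{pert}) is now the fixed-point problem
\[
z^\circ=(I-K)^{-1}\Big\{G\cL^{-1}\Psi+\mathcal B\big(z^\circ+\mathcal M(z^\circ),\,z^\circ+\mathcal M(z^\circ)\big)\Big\}.
\]
By (\ref{V1}), Lemma \ref{inverse} and the smoothness of $\Psi$, the first term has norm at most some $C_0$ independent of $G$. On the ball of radius $C_0+1$, the second term has norm and Lipschitz constant $O(G^{-1/6})$ by (\ref{small}). For large $G$ the right side is therefore a contraction of this ball. Its fixed point gives a steady solution $u=GU+w\in H^3$, and $\|w\|_\infty\le C$ by (\ref{wbound}).\epf

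\appendix
\section{\large Two lemmas on the linearized problem}

\subsection{The scalar resolvent: proof of Lemma \ref{scalar}}\label{appA}

The operator $B$ is invertible because
\begin{equation}\label{coercive}
\Re(B\phi,\phi)=|\nabla\phi|_2^2 .
\end{equation}
Its matrix is real: $(B\phi)_n=|p_n|^2\phi_n+\frac\lambda2(\phi_{n-1}-\phi_{n+1})$.

\medskip\noindent\textbf{1) A bound on the entries.} Fix $m$ and let $\phi=R\delta_m$, so that $\phi_m=|\nabla\phi|_2^2>0$. For $j\ge0$ put either $\xi_j=\phi_{m-j}$ or $\xi_j=(-1)^j\phi_{m+j}$, and correspondingly $d_j=2|p_{m\mp j}|^2/\lambda$. In both cases
\begin{equation}\label{rec}
\xi_{j-1}-\xi_{j+1}=d_j\xi_j\quad(j\ge1),\qquad\xi_j\to0 .
\end{equation}
Multiplying by $\xi_j$ and summing gives
\[
P_j:=\xi_j\xi_{j+1}=\sum_{i>j}d_i\xi_i^2 .
\]
So a solution of (\ref{rec}) that vanishes at one index vanishes identically. It follows that solutions are unique up to a factor, that our $\xi_j$ are all positive, and that $P_j$ decreases. Multiplying (\ref{rec}) by $\xi_{j-1}+\xi_{j+1}$ and summing gives
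\[
\xi_{j-1}^2=\sum_{i=j,\,j+2,\,\dots}d_i(P_{i-1}+P_i).
\]
Compare this term by term with the same formula for $\xi_j^2$. The ratios $r_j=\xi_j/\xi_{j-1}$ then satisfy
\begin{equation}\label{ratio}
r_j^2\le\varrho_j:=\sup_{i\ge j}\frac{d_{i+1}}{d_i}\le C,\qquad\frac1{r_j}=d_j+r_{j+1}.
\end{equation}
The equation at the index $m$ reads $\phi_m(d_0+r_1^-+r_1^+)=2/\lambda$, where the signs label the two sides. By (\ref{ratio}), $r_1^\pm\ge1/(Cd_0+C)$, so $\phi_m\le C/\lambda$. Since $\xi_1\le C\xi_0$ and $\xi_{j+2}\le\xi_j$, we conclude that $|R_{nm}|\le C/\lambda$ for all $n,m$.

\medskip\noindent\textbf{2) The norm estimates.} The entry bound and $|\nabla Rg|_2^2\le|g|_1|Rg|_\infty$ give the first bound in (\ref{R1}), for both $R$ and $R^*$. By (\ref{coercive}),
\begin{equation}\label{H1}
|\nabla Rg|_2\le|D^{-1/2}g|_2 .
\end{equation}
Together with $|(Rg)_n|\le|D^{-1/2}g|_2|\nabla R^*\delta_n|_2$, this gives the second bound. The third bound follows by splitting $g$ at $|n+\eta|=\lambda^{1/3}$. The same splitting gives $|\phi|_2\le C\lambda^{1/6}[\phi]$. For $\phi=Rg$ we have
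\[
B\Big(\sin y\,\phi-\frac g{i\lambda}\Big)=\sin y\,\phi-2\cos y\,\phi'-\frac{Dg}{i\lambda},
\]
so (\ref{H1}) gives (\ref{R2}). For the adjoint, replace $\lambda$ by $-\lambda$ in this identity.

\medskip\noindent\textbf{3) The limits.} Fix the chain and $m$. The numbers $\varrho_j$ do not depend on $\lambda$ and tend to $1$ as $j\to\infty$. By (\ref{ratio}), any pointwise limit of $(r_j)$ along a sequence $\lambda\to\infty$ satisfies $r_jr_{j+1}=1$. It therefore has period two, so it is at most $1$, so it is identically $1$. Hence $\lambda\xi_j\to1$ for each $j$, which is the first limit in (\ref{R3}).

The form of $B$ gives $R_{nj}=(-1)^{n-j}R_{jn}$. Thus
\[
\lambda(RDR)_{nm}=\lambda\sum_j(-1)^{n-j}|p_j|^2R_{jn}R_{jm}.
\]
By the Cauchy--Schwarz inequality this is at most $\lambda(R_{nn}R_{mm})^{1/2}\le C$ in size. Each term of the sum tends to zero. On either tail the two columns of $R$ are proportional, with a ratio tending to $\pm1$. It therefore suffices to show that $\sum_{j\ge1}(-1)^jt_j\to0$, where $t_j=\lambda^2d_j\xi_j^2$. Now $\sum_{j\ge1}t_j=\lambda^2P_0\le C$, and $t_{j+1}\le\varrho_j^2t_j$ by (\ref{ratio}). Hence
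\[
\Big|\sum_{j\ge N}(-1)^jt_j\Big|\le\sum_{j\ge N}|t_{j+1}-t_j|=t_N+2\sum_{j\ge N}(t_{j+1}-t_j)_+\le t_N+C(\varrho_N^2-1).
\]
Let $\lambda\to\infty$ and then $N\to\infty$.\epf

\subsection{Resonances: proof of Lemma \ref{null}}\label{appB}

Work in the Banach space with norm $|\nabla\psi|_1$. We have $|(Q\psi)_n|\le C|p_n|\,|\nabla\psi|_1$, and the symbol of $DM$ grows like $|p_n|^4$. Therefore
\[
\mathcal T(\beta,\gamma)=I-(DM)^{-1}+(DM)^{-1}Q(\beta,\gamma)
\]
is a compact perturbation of the identity, polynomial in $(\beta,\gamma)$. Its kernel consists of the solutions of (\ref{res}).

It suffices to find one point where $\mathcal T$ is invertible. Indeed, the analytic Fredholm theorem then shows that the resonant set is closed and meets each line through that point in a discrete set. It is null by integration in polar coordinates.

The symbol of $I-(DM)^{-1}$ vanishes exactly where $|p_n|=1$. If the chain has no such point, $\mathcal T(0,0)$ is invertible. Otherwise it has one or two. Let $\Pi$ project onto these modes and put $Q^0=Q(0,1)$. For small $\gamma$, the Schur complement of $\mathcal T(0,\gamma)$ on the range of $\Pi$ is $\gamma^2\,\Pi Q^0\Pi+O(\gamma^4)$. So it is enough to show that $\Pi Q^0\Pi$ is invertible.

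The operator $S\cos y$ has matrix $s_{n-m}$, where $s_j=\frac i2(\Gamma_{j-1}+\Gamma_{j+1})$. Explicitly,
\[
s_j=i\quad(j<0),\qquad s_0=0,\qquad s_j=-i(-1)^j\quad(j>0).
\]
The operator $S\partial_y-\partial_yS$ has matrix $(n-m)\Gamma_{n-m}$. Its product with $\cos y$ therefore has a matrix $b_{n-m}$ with $b_0=-1$ and $b_{\pm1}=\pm1$. The symbol of $M^{-1}$ is
\[
\mu_j=\frac{1+\alpha^{-2}}{(j+\eta)^2+\vartheta^2},\qquad\vartheta=(h^2+\alpha^{-2})^{1/2},
\]
and
\[
Q^0_{nm}=b_{n-m}-\sum_js_{n-j}\,\mu_j\,s_{j-m}.
\]
Label the chain so that $|p_0|=1$. Then $\mu_0=1$ and $|\eta|<1$. The partial fraction expansion of the cosecant gives
\[
Q^0_{00}=-\sum_j(-1)^j\mu_j=-\frac{\pi(1+\alpha^{-2})}{\vartheta}\,\frac{\sinh\pi\vartheta\,\cos\pi\eta}{\sinh^2\pi\vartheta+\sin^2\pi\eta}.
\]
This is nonzero unless $\eta=\pm\frac12$, which is exactly the case of two points on the unit sphere.

In that case relabel so that $\eta=-\frac12$. The two points are $p_0$ and $p_1$, and we have $\mu_j=\mu_{1-j}$ and $\vartheta^2+\frac14=1+\alpha^{-2}$. Both diagonal entries vanish, while
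\[
Q^0_{10}=-Q^0_{01}=\mu_1-2\mu_2+2\mu_3-\cdots=\frac{\vartheta^2+\frac14}{\vartheta}\int_0^\infty F(t)\sin\vartheta t\,dt,\qquad F(t)=\operatorname{sech}\tfrac t2-e^{-t/2}.
\]
Here we used $\int_0^\infty e^{-xt}\sin\vartheta t\,dt=\vartheta/(x^2+\vartheta^2)$. Since $F(0)=0$ and $\frac14F-F''=\frac12\operatorname{sech}^3\frac t2$, two integrations by parts give
\[
Q^0_{10}=\frac1{2\vartheta}\int_0^\infty\operatorname{sech}^3\tfrac t2\,\sin\vartheta t\,dt .
\]
This is positive, being the sine transform of a positive, strictly decreasing function. So $\Pi Q^0\Pi$ is invertible in this case too.\epf

\end{document}
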